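# On the number of resilient Boolean functions of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(n,t)$ denote the number of $t$-resilient Boolean functions in $n$ variables. We prove that $\log_2\log_2R(n,t)=\min\{n,\,2(n-t)\}+O(\sqrt{n\ln n})$ for all $0\le t<n$. For $t\le n/2-\sqrt{10n\ln n}$ we obtain a more precise formula, which gives $\log_2R(n,t)\sim2^n$; this was known only for $t\le cn$ with a small constant $c$. It follows that there are $2^{4^{d+o(d)}}$ Boolean functions of real degree at most $d$ in $2d$ variables, and that learning such a function takes $4^{d-o(d)}$ queries.

## 1. Introduction

A function $f:\{0,1\}^n\to\{-1,1\}$ is called *$t$-resilient* if it takes its two values equally often on every subcube obtained by fixing $t$ arguments (the set $f^{-1}(1)$ is then an *orthogonal array* of strength $t$). Denote by $R(n,t)$, $0\le t<n$, the number of such functions, and put
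$$N=2^n,\qquad D=\sum_{j=0}^t\binom nj,\qquad d=n-t-1,\qquad G(n,t)=2^{N-\frac n2\binom{n-1}t}\Big(\frac2\pi\Big)^{D/2}.$$
The number of Boolean functions in $n$ variables of real degree at most $d$ also equals $R(n,t)$.

The asymptotic enumeration for fixed $t$ goes back to Denisov [6]. Canfield, Gao, Greenhill, McKay and Robinson [3] proved $R(n,t)\sim G(n,t)$ for $t\le cn/\ln n$. Kuperberg, Lovett and Peled [11] extended this to $t\le cn$, where $c$ is a small absolute constant. At the other end, for fixed $d$, the number $R(n,t)$ grows polynomially in $n$ [17].

For $t\sim\alpha n$ with $\alpha$ not small, even the asymptotics of $\log\log R(n,t)$ has been unknown; see [14]. Switching the signs of $2^d$ disjoint subcubes independently gives $R(n,t)\ge2^{2^d}$. The constructions in [7, 14] multiply the exponent by a factor of order $\log n$. Adding dummy variables to the functions counted in [11] yields $\log_2\log_2R(n,t)\ge(1+c)d$ with a small $c$. On the other side, the known upper bounds (see [4, 5] and Section 2) give $\min\{n,2d\}+o(n)$.

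We close this gap. In Section 4 we show that, for $t\le n/2-\sqrt{10n\ln n}$,
$$R(n,t)=G(n,t)\exp\Big(-\frac{D^2}{4N}+O\Big(\frac{D^3}{N^2}\Big)+o(1)\Big).$$
In Section 5 we deduce that, for all $t$,
$$\log_2\log_2R(n,t)=\min\{n,2d\}+O(\sqrt{n\ln n}).$$

One step of the proof (Lemma 4) resembles the method by which Potapov and Krotov [15] bound the number of $n$-ary quasigroups. They record an object on a part of the cube and use trades to count its extensions; each binary choice that remains consumes a fixed share of the total volume. Our count concerns the error terms of the Fourier integral used in [3, 6, 11]. It relies on determinants of lattices of trades (Section 3), and the recorded parts are counted by the reverse Minkowski theorem of Regev and Stephens-Davidowitz [16].

## 2. An upper bound

Let $B=\{0,1\}^n$ and $[n]=\{1,\dots,n\}$. For real functions on $B$ we write $\langle f,g\rangle=\sum_xf(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. The norm of the restriction $f|_S$ is denoted by $\|f\|_S$, and $\delta_x$ is the indicator of a point $x$.

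Every function has an expansion $f=\sum_{A\subseteq[n]}\hat f(A)\chi_A$, where $\chi_A(x)=(-1)^{\sum_{i\in A}x_i}$. Its *degree* is the largest $|A|$ with $\hat f(A)\ne0$. The integer-valued functions of degree at most $j$ are the integer combinations of the monomials $\prod_{i\in A}x_i$, $|A|\le j$.

Let $W$ be the space of functions of degree at most $t$; then $\dim W=D$. A function $f:B\to\{-1,1\}$ is $t$-resilient iff $f\perp W$, that is, iff $f\chi_{[n]}$ has degree at most $d$. These facts and the next bound are standard (see, e.g., [13]).

**Proposition 1.** $\log_2R(n,t)\le4^d\,(d\log_2(n+1)+2)$.

*Proof.* Let $f$ be a $\pm1$-valued function of degree at most $d$. The numbers $2^d\hat f(A)$ are integers, and their squares sum to $4^d$. Hence $2^df$ is a sum of at most $4^d$ terms $\pm\chi_A$ with $|A|\le d$. There are at most $(2(n+1)^d+1)^{4^d}$ such sums. ▲

## 3. Extension from a small set

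In this section and the next, $n$ is sufficiently large and $0\le t\le n/2-\sqrt{10n\ln n}$. All estimates are uniform in $t$. By Hoeffding's inequality and the Cauchy–Schwarz inequality,
$$D\le n^{-20}N,\qquad \|p\|_\infty^2\le\frac DN\|p\|^2\quad(p\in W).\tag{1}$$

A *lattice* is a discrete subgroup of a Euclidean space. Its determinant is its covolume in its own span, and $\det\{0\}=1$. "Projection along $U$" means orthogonal projection onto $U^\perp$. Recall that if $U$ is spanned by vectors of a lattice $\Lambda$, then the projection of $\Lambda$ along $U$ is a lattice of determinant $\det\Lambda/\det(\Lambda\cap U)$. Also, $\det(U\cap\mathbb Z^k)=\det(U^\perp\cap\mathbb Z^k)$ for every rational subspace $U\subseteq\mathbb R^k$.

Call a lattice $K$ *$a$-dense* if $\det\varphi(K)\le a^{\operatorname{rank}\varphi(K)}$ for every linear map $\varphi$ of norm at most $1$ on $\operatorname{span}K$ such that $\varphi(K)$ is a lattice. The following properties belong to the theory of the canonical filtration [10]; we include the proofs.

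**Proposition 2.**

1. *If $K$ is $a$-dense, $\|\varphi\|\le c$, and $\varphi(K)$ is a lattice, then $\varphi(K)$ is $ca$-dense.*
2. *A finite sum of $a$-dense sublattices of a lattice is $a$-dense.*
3. *A sublattice $K$ of a given lattice that minimizes $a^{-\operatorname{rank}K}\det K$ is $a$-dense.*
4. *Let $K$ be $a$-dense and $M$ be $b$-dense, where $ab<1$. If $\langle w,v\rangle\in\mathbb Z$ for all $w\in K$ and $v\in M$, then $K\perp M$.*

*Proof.* Item 1 is immediate from the definition.

For item 2, let $\Lambda=\varphi(K_1+K_2)$ and $U=\operatorname{span}\varphi(K_1)$. Then $\det(\Lambda\cap U)\le\det\varphi(K_1)\le a^{\dim U}$. The projection of $\Lambda$ along $U$ is an image of $K_2$, so its determinant is at most $a^{\operatorname{rank}\Lambda-\dim U}$. Multiply the two bounds.

For item 3, the minimum exists because the determinants of the sublattices of each rank attain a minimum. With $K_0=K\cap\ker\varphi$ we have $\det\varphi(K)\le\det K/\det K_0\le a^{\operatorname{rank}K-\operatorname{rank}K_0}$.

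For item 4, the projection $K'$ of $K$ onto $\operatorname{span}M$ lies in the dual of $M$, so it is a lattice, of rank $r$ say. The projection $M'$ of $M$ onto $\operatorname{span}K'$ is a sublattice of rank $r$ in the dual of $K'$. Hence $1\le\det K'\det M'\le(ab)^r$, and $r=0$. ▲

A *trade* is an integer-valued function on $B$ orthogonal to $W$. Half the difference of two $t$-resilient functions is an example. Put $\Gamma=W+\mathbb Z^B$. The inner product of a trade and an element of $\Gamma$ is always an integer. For $S\subseteq B$ we regard trades supported in $S$ as vectors of $\mathbb Z^S$, and we denote by $\Lambda_S$ the projection of $\mathbb Z^S$ along $W|_S$.

**Lemma 1.** *For every $S\subseteq B$ there are a $2$-dense lattice $K_S$ of trades supported in $S$ and a set $S^\circ\subseteq S$, $|S^\circ|\le nD$, with the following property. For each $x\in S\setminus S^\circ$, some $w\in K_S$ is supported in $S^\circ\cup\{x\}$ and has $w(x)=1$. In particular, $\operatorname{rank}K_S\ge|S|-nD$.*

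*Proof.* Let $T$ be the lattice of all trades supported in $S$. Its rank is at least $|S|-D$. The space $W|_S$ has a basis of $\pm1$-vectors, so $\det T=\det(W|_S\cap\mathbb Z^S)\le N^{D/2}$.

Let $K_S\subseteq T$ minimize $2^{-\operatorname{rank}K}\det K$, and put $r=|S|-\operatorname{rank}K_S$. Then $K_S$ is $2$-dense, and it contains all integer points of its span. Comparison with $T$ gives
$$r+\log_2\det K_S\le D+nD/2\le nD.$$

The projection of $\mathbb Z^S$ along $\operatorname{span}K_S$ has rank $r$ and determinant $1/\det K_S$. It is generated by the images of the vectors $\delta_x$, which have norm at most $1$. Any $r$ independent images therefore generate a sublattice of index at most $\det K_S$. Adding an image that lies outside the current sublattice at least halves the index. So the whole projection is generated by the images of some $\delta_y$, $y\in S^\circ$, where $|S^\circ|\le nD$. Every other $\delta_x$ differs from an integer combination of these $\delta_y$ by an element of $K_S$. ▲

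Let $\operatorname{Aut}B$ be the group of order $2^nn!$ generated by the translations of $B$ and the permutations of coordinates. The product trades in the next proof are of the type introduced by Graver and Jurkat [9].

**Lemma 2.** *Let $V\supseteq W$ be an $\operatorname{Aut}B$-invariant subspace with $\dim V\le N/n$. Then the projection of $V\cap\mathbb Z^B$ along $W$ has rank $\dim V-D$ and determinant at least $2^{\sqrt n(\dim V-D)}$.*

*Proof.* By invariance, $V$ is spanned by the functions $\chi_F$ that it contains, and whether $\chi_F\in V$ depends only on $|F|$. Put $s=\lfloor n/2-2\sqrt n\rfloor$. Since $\binom nj>N/n$ for $|j-n/2|<2\sqrt n$, each such $F$ is either *small*, $|F|\le s$, or *large*, $|F|\ge n-s$.

Order these sets as follows. The small sets come first, by increasing size. The large sets follow, by increasing size of the complement and then by increasing sum of the elements of the complement. The lattice $V\cap\mathbb Z^B$ has a triangular basis $(z_F)$, in which $F$ is the last set with a nonzero coefficient in $z_F$. The determinant in question equals
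$$\prod_{|F|>t}2^{n/2}\,|\hat z_F(F)|.\tag{2}$$

Let $F$ be small. The sum of $z_F\chi_F$ over the subcube $\{x:x_i=0\text{ for }i\notin F\}$ is an integer, and it equals $2^{|F|}\hat z_F(F)$. So the factor in (2) is at least $2^{n/2-s}\ge2^{2\sqrt n}$.

Let $F=[n]\setminus A$ be large, with $|A|=i\le s$. Match as many elements $a\in A$ as possible to distinct partners $a'\notin A$ with $a'>a$. Suppose that $u=u(A)$ elements remain unmatched. Choose a set $Q$ of $s+1-(i-u)$ coordinates disjoint from $A$ and from the partners; this is possible because $n-i\ge s+1$. Let $w$ be the tensor product of the following functions:

- $\delta_{01}-\delta_{10}$ on each matched pair $(a,a')$;
- $\delta_0+\delta_1$ on each unmatched element of $A$;
- $\delta_0-\delta_1$ on each element of $Q$;
- $\delta_0$ on each remaining coordinate.

Then $\langle w,\chi_{F'}\rangle=\pm2^{s+1+u}$ if $F'$ contains $Q$, contains exactly one element of each pair, and contains no unmatched element of $A$. Otherwise $\langle w,\chi_{F'}\rangle=0$.

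The set $F$ satisfies these conditions. Any other set $F'$ that satisfies them has more than $s$ elements. Its complement either has more than $i$ elements, or has $i$ elements with a larger sum than $A$. So $\hat z_F(F')=0$. Hence $2^{s+1+u}\hat z_F(F)=\pm\langle w,z_F\rangle$ is a nonzero integer, and the factor in (2) is at least $2^{2\sqrt n-1-u(A)}$.

By Hall's theorem, $u(A)$ is the largest excess of elements over non-elements of $A$ in a final segment of $[n]$, possibly empty. By the reflection principle, for $k\ge1$ exactly $\binom n{i-k}$ sets of size $i$ have $u(A)\ge k$. So the mean of $u(A)$ over the sets of size $i$ is at most
$$\sum_{k\ge1}\Big(\frac i{n-i+1}\Big)^k=\frac i{n-2i+1}\le\frac{\sqrt n}8.$$
Thus, for each size of $F$, the geometric mean of the factors in (2) is at least $2^{\sqrt n}$. ▲

We need the matrix Chernoff inequalities.

**Proposition 3** ([18, Theorem 1.1]). *Let $H$ be a sum of independent random positive semidefinite $k\times k$ matrices, each of norm at most $\theta$. If $\lambda_{\min}(\mathbb EH)\ge\nu$, then $\Pr(\lambda_{\min}(H)\le\nu/2)\le ke^{-\nu/(8\theta)}$. If $\theta=1$, $\|\mathbb EH\|\le\nu$ and $\kappa\ge e\nu$, then $\Pr(\|H\|\ge\kappa)\le k(e\nu/\kappa)^\kappa$.*

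From now on, $\mu=n^{-4}$ and $b=1/(3\sqrt n)$.

**Lemma 3.** *There is a set $S\subseteq B$ with $|S|\le3\mu N$ such that*

*(a) every function in $\Gamma$ that vanishes on $S$ is integer-valued;*

*(b) $\|p\|^2\le(2/\mu)\|p\|_S^2$ for all $p\in W$;*

*(c) $\det M\ge b^{\operatorname{rank}M}$ for every sublattice $M$ of $\Lambda_S$.*

*Proof. Step 1: trades with a common core.* Let $m=\lfloor n^{-19/2}N\rfloor$. Call a pair $(Y,x)$ with $|Y|=m$ and $x\notin Y$ *bad* if $x\in(Y\cup\{x\})^\circ$. By Lemma 1 and (1), the proportion of bad pairs is at most $nD/(m+1)\le n^{-19/2}$. Fix a set $Y$ that forms bad pairs with at most $n^{-19/2}N$ points, and let $S_1$ consist of $Y$ and these points. Then $|S_1|\le2n^{-19/2}N$. For each $x\notin S_1$ fix a trade $w_x\in K_{Y\cup\{x\}}$ with $w_x(x)=1$.

Let $X$ be the space of real functions orthogonal to all the $w_x$. It contains $W$. Every function on $S_1$ has exactly one extension in $X$, and the extension of an integer-valued function is integer-valued. Hence (a) holds for every $S\supseteq S_1$: if $p\in W$ is integer-valued on $S_1$, it is so everywhere.

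*Step 2: the choice of $S$.* This is the usual leverage-score sampling. Define $a_x\in X$ by $\langle a_x,v\rangle=v(x)$ for $v\in X$. Then $\sum_xa_xa_x^{\mathsf T}$ is the identity on $X$, and $\sum_x\|a_x\|^2=|S_1|$. Call $x$ *heavy* if $\|a_x\|^2>\mu/(8n)$. There are at most $8n|S_1|/\mu=o(\mu N)$ heavy points.

Select each non-heavy point independently with probability $\mu$. Let $S$ consist of $S_1$, the heavy points and the selected points. Apply Proposition 3 with $\theta=\mu/(8n)$ to
$$H=\sum_{x\text{ selected}}a_xa_x^{\mathsf T}+\mu\sum_{x\text{ heavy}}a_xa_x^{\mathsf T},$$
splitting the second sum into deterministic terms of norm at most $\theta$. It gives $\lambda_{\min}(H)\ge\mu/2$ with probability at least $1-Ne^{-n}$. With probability at least $1/2$, at most $2\mu N$ points are selected. So we can fix $S$ with $|S|\le3\mu N$ and
$$\|v\|^2\le(2/\mu)\|v\|_S^2,\qquad\|v\|_\infty\le\|v\|_S\qquad(v\in X).\tag{3}$$
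The second inequality follows from the first, because no point outside $S$ is heavy. This proves (b).

*Step 3: extending a dense sublattice.* Suppose that (c) fails. By Proposition 2(3), $\Lambda_S$ has a nonzero $b$-dense sublattice $M$. For $x\in S\setminus S_1$, Proposition 2(4) gives $K_{Y\cup\{x\}}\perp M$, so $w_x\perp M$. Therefore every $\lambda\in\operatorname{span}M$ has a unique extension $E\lambda\in X$, and $E$ is a rational linear map.

If $\lambda\in M$, then $\lambda-p|_S$ is integer-valued for some $p\in W$. The function $E\lambda-p\in X$ is then integer-valued too. Thus $EM\subseteq\Gamma$. Also $EM\not\subseteq W$, since $M\perp W|_S$. Let $V$ be the span of $W$ and of all the lattices $gEM$, $g\in\operatorname{Aut}B$. It is invariant, and $\dim V>D$.

*Step 4: the space $V$ is small.* Form a random set $U\subseteq B$ by taking each point independently with probability $\mu$. For a fixed $g$, consider the quadratic form $\lambda\mapsto\|gE\lambda\|_U^2$ on $\operatorname{span}M$. By (3), it is a sum of independent forms of norm at most $1$, and its expectation has norm at most $2$. By Proposition 3, the probability that for some $g$ its norm exceeds $2n$ is at most $2^nn!\,N(e/n)^{2n}=o(1)$.

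Outside this event, each lattice $(gEM)|_U$ is $b\sqrt{2n}$-dense. Since $2b\sqrt{2n}<1$ and $gEM\subseteq\Gamma$, Proposition 2(4) shows that this lattice is orthogonal to $K_U$. The same is true of $W|_U$. So, by Lemma 1, $\dim(V|_U)\le nD$ with probability $1-o(1)$.

On the other hand, take $J\subseteq B$ such that the restriction $V\to\mathbb R^J$ is bijective. Then $\dim(V|_U)\ge|U\cap J|$. If $\mu|J|>2nD$, Chebyshev's inequality would give $|U\cap J|>nD$ with probability $1-o(1)$. Hence $\dim V=|J|\le2nD/\mu\le N/n$.

*Step 5: the contradiction.* By (3), the projections of the lattices $gEM$ along $W$ are $b\sqrt{2/\mu}$-dense, and $b\sqrt{2/\mu}\le n^2$. They lie in the projection of $V\cap\mathbb Z^B$, because $gEM\subseteq V\cap\Gamma$. Their sum has full rank $\dim V-D\ge1$, and it is $n^2$-dense by Proposition 2(2). Lemma 2 now gives $2^{\sqrt n}\le n^2$, which is false for large $n$. ▲

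## 4. The number of resilient functions of order below $n/2$

By a *coset* we mean a set $C=z+W$, $z\in\mathbb Z^B$, that contains a function $e$ with $\|e\|_\infty\le1/2$. Let $e_C$ be such a function of least norm, and call $\omega(C)=\|e_C\|^2$ the *weight* of $C$. We will count cosets by their restrictions to a translate of $S$.

**Proposition 4** (reverse Minkowski theorem [16]). *Suppose that every sublattice of a lattice $\Lambda$ of rank $k\ge1$ has determinant at least $1$. Then $\sum_{\lambda\in\Lambda}\exp(-100\pi(\ln k+2)^2\|\lambda\|^2)\le3/2$.*

**Lemma 4.** *Every coset other than $W$ has weight at least $n^3/27$. For $r\ge n^3/27$, there are at most $\exp(4r)$ cosets of weight at most $r$.*

*Proof.* All translates of the set $S$ from Lemma 3 have properties (a)–(c). Let $\omega(C)\le r$. By averaging, we can choose a translate $S'$ with $\|e_C\|_{S'}^2\le3\mu r$. Let $\lambda\in\Lambda_{S'}$ be the projection of $e_C|_{S'}$ along $W|_{S'}$; then $\|\lambda\|^2\le3\mu r$. Call $(S',\lambda)$ the *type* of $C$.

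Suppose that $C$ and $C_0$ have the same type. Then $e_C-e_{C_0}$ coincides on $S'$ with some $p_C\in W$. By (a) and (b),
$$e_C-e_{C_0}-p_C\in\mathbb Z^B,\qquad\|p_C\|^2\le24r.\tag{4}$$

If $r<n^3/27$, then $\|\lambda\|<b$, so $\lambda=0$ by (c). Hence (4) holds with $C_0=W$ and $e_{C_0}=0$. By (1), $\|p_C\|_\infty<1/2$. The integer-valued function $e_C-p_C$ must then vanish, and $C=W$.

Now let $r\ge n^3/27$. We count the types first, and then the cosets of one type.

*The types.* By (c) and Proposition 4, applied to $b^{-1}\Lambda_{S'}$, the number of types is at most
$$N\cdot\tfrac32\exp\big(100\pi(\ln N+2)^2\cdot9n\cdot3\mu r\big)=\exp(O(r/n)).$$

*The approximate value of $p_C$.* Fix a type and a coset $C_0$ of this type. In the ball $\{p\in W:\|p\|^2\le24r\}$ choose a maximal family of points $q_j$ with pairwise $\|\cdot\|_\infty$-distances greater than $1/40$. We bound its size as in the proof of the dual Sudakov inequality [12].

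Let $\gamma$ be the centred Gaussian measure on $W$ with covariance $n$ times the identity. Each value $p(x)$ has variance $nD/N\le n^{-19}$. So the set $\Omega=\{p\in W:\|p\|_\infty\le1/80\}$ has $\gamma(\Omega)\ge1/2$. The sets $q_j+\Omega$ are disjoint. Since $\Omega=-\Omega$,
$$\gamma(q_j+\Omega)\ge\gamma(\Omega)\exp(-\|q_j\|^2/2n)\ge\tfrac12\exp(-12r/n).$$
Thus there are at most $2\exp(12r/n)$ points $q_j$. Assign each coset $C$ of our type to a point $q_j$ with $\|p_C-q_j\|_\infty\le1/40$.

*The binary choices.* Let $C$ and $C'$ be assigned to the same point. By (4), the function $y=e_C-e_{C'}-(p_C-p_{C'})$ is integer-valued, and $C=C'+y$. We have $\|p_C-p_{C'}\|_\infty\le1/20$. So $y(x)\ne0$ forces $|e_{C'}(x)|\ge9/20$ and $y(x)=-\operatorname{sign}e_{C'}(x)$. Each such point takes at least $(9/20)^2$ of the total $\|e_{C'}\|^2\le r$. For a fixed $C'$ there are therefore at most $2^{(20/9)^2r}\le\exp(3.5r)$ choices of $y$.

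The product of the three bounds is at most $\exp(4r)$. ▲

We use two classical inequalities: the Prékopa–Leindler inequality (see [8]) and the dual form of Talagrand's transport inequality [2].

**Proposition 5.**

1. *If nonnegative integrable functions on $\mathbb R^k$ satisfy $h_0(\frac{p+q}2)^2\ge h_1(p)h_2(q)$ for all $p,q$, then $(\int h_0)^2\ge\int h_1\int h_2$.*
2. *Let $\xi$ be a standard Gaussian vector in $\mathbb R^k$. If polynomials $\varphi_1,\varphi_2$ satisfy $\varphi_1(p)\le\varphi_2(q)+\|p-q\|^2/2$ for all $p,q$, then $\mathbb E\exp\varphi_1(\xi)\le\exp\mathbb E\varphi_2(\xi)$.*

Put $h(e)=\prod_x\cos\pi e(x)$ if $\|e\|_\infty\le1/2$, and $h(e)=0$ otherwise. For a coset $C=z+W$, let $I(C)=\int_Wh(z+p)\,dp$.

**Lemma 5.** *For every coset $C$ we have $I(C)\le\exp(-\pi^2\omega(C)/2)\,I(W)$. Moreover,*
$$I(W)=\Big(\frac2\pi\Big)^{D/2}\exp\Big(-\frac{D^2}{4N}+O\Big(\frac{D^3}{N^2}\Big)+o(1)\Big).$$

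*Proof.* The second derivative of $-\ln\cos\pi\theta$ is at least $\pi^2$ on $(-\frac12,\frac12)$. So, for $e_1,e_2\in C$ with $h(e_1)h(e_2)>0$,
$$h(e_1)h(-e_2)\le h\Big(\frac{e_1-e_2}2\Big)^2\exp\Big(-\pi^2\Big\|\frac{e_1+e_2}2\Big\|^2\Big)\le h\Big(\frac{e_1-e_2}2\Big)^2\exp(-\pi^2\omega(C)).$$
The last step holds because $(e_1+e_2)/2$ lies in $C$ and its values are at most $1/2$ in modulus. Apply Proposition 5(1) on $W$ to $h_1(p)=h(z+p)$, $h_2(q)=h(-z+q)$ and $h_0=\exp(-\pi^2\omega(C)/2)\,h$. Since $h$ is even, $\int h_1=\int h_2=I(C)$, and the first claim follows.

Let $\xi$ be a standard Gaussian vector in $W$. Each $\xi(x)$ has variance $\rho=D/N$. Put $\psi(\theta)=-\ln\cos\theta-\theta^2/2$ for $|\theta|<\pi/2$, and $\psi(\theta)=+\infty$ otherwise. Then
$$I(W)=(2/\pi)^{D/2}\;\mathbb E\exp\Big(-\sum_x\psi(\xi(x))\Big).$$
We have $\psi(\theta)\ge\theta^4/12$ everywhere, and $\psi(\theta)=\theta^4/12+O(\theta^6)$ for $|\theta|\le1$.

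By (1), the event $\|\xi\|_\infty\le1$ has probability $1-o(1/N)$. Jensen's inequality, applied conditionally on this event, bounds the expectation below by $\exp(-N\rho^2/4-O(N\rho^3)-o(1))$.

For the upper bound, let $\Psi(p)=\sum_xp(x)^4/12$ on $W$. By convexity,
$$-\Psi(p)\le-\Psi(q)+\tfrac12\|\nabla\Psi(q)\|^2+\tfrac12\|p-q\|^2.$$
Here $\mathbb E\Psi(\xi)=N\rho^2/4$ and $\mathbb E\|\nabla\Psi(\xi)\|^2\le\frac19\sum_x\mathbb E\,\xi(x)^6=\frac53N\rho^3$. By Proposition 5(2), the expectation is at most $\exp(-N\rho^2/4+N\rho^3)$. ▲

**Theorem 1.** *As $n\to\infty$, uniformly in $0\le t\le n/2-\sqrt{10n\ln n}$,*
$$R(n,t)=G(n,t)\exp\Big(-\frac{D^2}{4N}+O\Big(\frac{D^3}{N^2}\Big)+o(1)\Big).$$
*In particular, $\log_2R(n,t)=2^n(1-O(n^{-19}))$.*

*Proof.* The monomials of degree at most $t$ form a basis of the lattice $L=W\cap\mathbb Z^B$. Orthogonalizing them in order of increasing degree gives the vectors $\pm2^{-|A|}\chi_A$. So
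$$\log_2\det L=\sum_{j=0}^t\Big(\frac n2-j\Big)\binom nj=\frac n2\binom{n-1}t.$$

Let $f:B\to\{-1,1\}$. Every function in $L$ has an even sum, so $\langle f,p\rangle$ is even for $p\in L$. Hence $p\mapsto\exp(i\pi\langle f,p\rangle)$ is a character of the torus $W/L$. It is trivial exactly when $f$ is $t$-resilient. Integrating and summing over $f$, we get
$$R(n,t)=\frac{2^N}{\det L}\int_{W/L}\prod_x\cos\pi p(x)\,dp.$$

The integrand equals $\sum_{z\in\mathbb Z^B}(-1)^{\sum_xz(x)}h(z+p)$. Grouping the vectors $z$ modulo $L$ turns the integral into $I(W)+\sum_{C\ne W}\pm I(C)$. By Lemmas 4 and 5,
$$\sum_{C\ne W}\frac{I(C)}{I(W)}\le\sum_{r=\lceil n^3/27\rceil}^\infty\exp\Big(4r-\frac{\pi^2}2(r-1)\Big)=o(1),$$
because $\pi^2/2>4$. It remains to substitute the value of $I(W)$. The last assertion follows from (1). ▲

Thus, within the range of the theorem, the formula $R(n,t)\sim G(n,t)$ holds iff $D=o(\sqrt N)$. With the additional factor $\exp(-D^2/4N)$ it is asymptotically exact whenever $D=o(N^{2/3})$, for instance for $t\le0.17n$.

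## 5. A lower bound for arbitrary order

**Theorem 2.** *Uniformly in $0\le t<n$, with $d=n-t-1$,*
$$\log_2\log_2R(n,t)=\min\{n,2d\}+O(\sqrt{n\ln n}).$$
*Moreover, if $d\to\infty$ and $n\ge2d$, then*
$$4^{d-O(\sqrt{d\ln d})}\le\log_2R(n,t)\le4^d\,(d\log_2(n+1)+2).$$

*Proof.* The upper bounds follow from Proposition 1 and the trivial inequality $R(n,t)\le2^N$. For bounded $d$, the lower bound $R(n,t)\ge2$ is enough.

Let $d$ be large, and put
$$m=\min\big\{n,\ \lfloor2d-2\sqrt{20d\ln(2d)}\rfloor\big\}.$$
Then $0\le m-d-1\le m/2-\sqrt{10m\ln m}$. A Boolean function of degree at most $d$ in $m$ variables is also such a function in $n$ variables. By Theorem 1,
$$\log_2R(n,t)\ge\log_2R(m,m-d-1)\ge2^{m-1}.$$
This gives both lower bounds. ▲

An algorithm that identifies an unknown Boolean function of degree at most $d$ with probability at least $1/2$ must read at least $\log_2R(n,t)-1$ of its values. For $n\ge2d$ this is at least $4^{d-O(\sqrt{d\ln d})}$, even if the queries are adaptive. The lower bound of [7] is of order $2^d\log n$, while $O(4^dd\log n)$ random values suffice (see [1]). So the base $4$ in the latter bound cannot be lowered.

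## 6. Conclusion

A nonzero trade has at least $2^{t+1}$ points in its support, so the largest number of disjoint trades is $2^d$. Potapov and Krotov [15] ask whether, for quasigroups, the logarithm of the number of objects has the same exponential growth rate as the largest number of disjoint trades. For resilient functions of order $\alpha n$, $1/2\le\alpha<1$, Theorem 2 shows that this logarithm grows like the square of the number of disjoint trades. Our proof does not construct the functions it counts.

**Problem 1.** *Construct explicitly $2^{4^{d-o(d)}}$ Boolean functions of degree at most $d$ in $2d$ variables.*

The constant $\sqrt{10}$ in Theorem 1 cannot be replaced by any $c<1/2$. Indeed, for $t=\lfloor n/2-c\sqrt{n\ln n}\rfloor$ with $0\le c<1/2$ we have $n\binom{n-1}t/N\to\infty$, so the right-hand side of the formula tends to zero. For such $t$, and for larger ones, Theorem 2 determines $\log R(n,t)$ only up to a factor $2^{O(\sqrt{n\ln n})}$.

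**Problem 2.** *Is it true that $\log_2R(n,t)\sim2^n$ for $t\le n/2-c\sqrt{n\ln n}$ and every $c>1/2$? Find the asymptotics of $\log_2R(n,t)$ for $t\ge n/2$.*
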